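\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TS}{TS}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
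\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{On the joint distribution of Selmer groups, $L$-functions and $G$-torsors for elliptic curves over $\bbF_q(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A 2-Selmer or 3-Selmer element of an elliptic curve over $\bbF_q(X)$ determines a torsor on $X$ under a semisimple group $G$. Thorne proved that such torsors equidistribute, and asked how this is related to the Poonen--Rains conjectures on Selmer ranks. We show that the two phenomena are independent, once one fixes the obstruction to lifting the torsor to the simply connected cover of $G$. More precisely, equidistribution continues to hold, with a power saving, when the curves are weighted by any moment of any $n$-Selmer group and of the central $L$-value. The field $\bbF_q$ is fixed, and is large in terms of the moment. The proof compares the weighted counts for different torsors using vanishing cycles, and needs no orbit parameterization of the $n$-Selmer group.
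\end{abstract}
\tableofcontents

\section{Introduction}\label{sec_intro}

Let $K$ be a global field, and let $E$ run through the elliptic curves over $K$, ordered by height. Poonen and Rains \cite{PR12}, and Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR15}, have conjectured a distribution for the Selmer groups $\Sel_n(E)$, together with values for all of their moments. Over a fixed field, the known cases come from identifying Selmer elements with orbits in a representation $V$ of a group $G$. They are the first moments for $n \leq 5$ (see \cite{deJ02, BS15a, BS15b, HLN14, BSW26}), and the upper bound for the second moment when $n = 2$ and $K = \bbQ$ \cite{BSS21}. If $K = \bbF_q(X)$ is a function field, then general $n$ has been treated when $q$ tends to infinity before the height \cite{Lan21, FLR23}, and in families of quadratic twists \cite{EL23, LL25}.

Over a function field, the orbit attached to a Selmer element $x$ also determines a $G$-torsor on $X$, hence a point
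\[ \inv x \in \cY_G = G(K) \backslash G(\bbA_K) / G(\widehat{\cO}_K). \]
Thorne \cite[Theorem 1.3]{Tho16} proved that for curves with two marked points, the invariants of the non-trivial 2-Selmer elements equidistribute with respect to the Tamagawa measure $\tau_G$. He noted that the same happens without marked points, with $G = \PGL_2$, and asked whether this can be related to the conjectures of \cite{PR12}. An archimedean analogue of his theorem has since been used to bound heights of rational points from below; see \cite{LT25}. These results count all Selmer elements with equal weight. They leave open the possibility that the invariants behave differently on curves with a large Selmer group, or on curves with $L(E, 1) \neq 0$.

In this paper we answer Thorne's question by showing that no moment of the Selmer groups or of the $L$-function detects such a difference, except possibly through one discrete invariant of the torsor.

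We need some notation to state this. Let $K = \bbF_q(X)$ have characteristic $p \geq 5$, and let $\cL$ be a line bundle on $X$ of degree $d > 0$. We write $\cX_\cL$ for the set of equations
\begin{equation}\label{eqn_weierstrass}
E : y^2 = x^3 - 27 c_4 x - 54 c_6, \qquad c_i \in H^0(X, \cL^{\otimes i}),
\end{equation}
such that $c_4^3 - c_6^2$ is square-free. Let $m \in \{2, 3\}$ and $G = \PGL_m$. An element $x \in \Sel_m(E)$ is represented by a binary quartic or ternary cubic form on a $\bbP^{m-1}$-bundle over $X$, and $\inv x$ is this bundle. The determinant gives a map $\cl : \cY_G \to \Pic(X) / m \Pic(X)$ to a finite group, and we write $\cY_G(c)$ for the fibre above $c$.

\begin{theorem}\label{thm_intro_1}
For all integers $n, r \geq 1$ there is a constant $q_0(n, r)$ with the following property. Suppose that $q \geq q_0(n, r)$ and that $p \nmid |\SL_2(\bbZ / n \bbZ)|$. Then for every class $c$ and every bounded function $f : \cY_G(c) \to \bbR$,
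\[ \lim_{\deg \cL \to \infty} \frac{ \sum_{E \in \cX_\cL} |\Sel_n(E)|^r \sum_{x} f(\inv x) }{ \sum_{E \in \cX_\cL} |\Sel_n(E)|^r \sum_{x} 1 } = \frac{1}{\tau_G(\cY_G(c))} \int_{\cY_G(c)} f \, d\tau_G, \]
where $x$ runs over the non-zero elements of $\Sel_m(E)$ with $\cl(\inv x) = c$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The class $\cl(\inv x) \in H^2(X, \mu_m)$ is the image of $x$ under the connecting map for the theta group of $E$, which is also the source of the quadratic forms in \cite{PR12}. It is thus the part of $\inv x$ that is visible in \'etale cohomology. The theorem says that the rest of $\inv x$ is independent of $\Sel_n(E)$, in the sense of moments.
\item The field $K$ is fixed in the limit, and $q_0(n, r)$ does not depend on $X$.
\item We do not evaluate the denominator, which would amount to proving a refined form of the moment conjecture. The theorem shows that any asymptotic formula for it implies the corresponding formula with a test function on $\cY_G$. We also prove nothing about the $\PGL_m$-torsors attached to $m$-Selmer elements when $m \geq 6$.
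\end{enumerate}
\end{remark}

Theorem \ref{thm_intro_1} follows from a quantitative result, which allows more general weights. Write $L(E, s) = \sum_{i \geq 0} \lambda_i(E) q^{i(1-s)}$. By an \emph{arithmetic weight of type $(n, r)$} we mean a function
\[ w(E, x) = N_H(E, x) \, \lambda_{i_1}(E) \cdots \lambda_{i_r}(E). \]
Here $H$ is an abelian group killed by $n$ and generated by $r$ elements, and $N_H(E, x)$ is the number of homomorphisms $H \to \Sel_n(E)$. We also allow the variants in which the homomorphism is required to be injective, or (if $m \mid n$) to send a given element of $H$ to $x$, or both. The indices $i_1, \dots, i_r$ are arbitrary and may depend on $\cL$. For example, $|\Sel_n(E)|^r$, the root number of $E$, and the number of ways of dividing $x$ by $n/m$ in $\Sel_n(E)$ are arithmetic weights.

\begin{theorem}\label{thm_intro_2}
There is an absolute constant $\delta > 0$ with the following property. Suppose that $q \geq q_0(n, r)$ and that $p \nmid |\SL_2(\bbZ / n \bbZ)|$. Let $w$ be an arithmetic weight of type $(n, r)$, and let $f : \cY_G \to [-1, 1]$ have integral zero on each set $\cY_G(c)$. Then
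\[ \frac{1}{|\cX_\cL|} \sum_{E \in \cX_\cL} \ \sum_{x \in \Sel_m(E) - \{0\}} w(E, x) f(\inv x) = O(q^{-\delta \deg \cL}), \]
where the implied constant depends only on $X$, $n$ and $r$.
\end{theorem}

We prove both theorems for the family with two marked points as well; see Theorem \ref{thm_main}. Since $L(E, 1) = \sum_i \lambda_i(E)$ vanishes on curves of positive rank, we also obtain a statement about the Tate--Shafarevich groups $\TS(E)$.

\begin{corollary}\label{cor_intro_sha}
Suppose that $q \geq q_0(1, 1)$, and let $f$ be as in Theorem \ref{thm_intro_2}. Then
\[ \frac{1}{|\cX_\cL|} \sum_{\substack{E \in \cX_\cL \\ L(E, 1) \neq 0}} \frac{|\TS(E)|}{q^{d}} \sum_{x \in \TS(E)[m] - \{0\}} f(\inv x) = O(d q^{-\delta d}). \]
\end{corollary}

The pairs $(E, x)$ with a given invariant $F$ come from sections of a vector bundle $\cV_F$ on $X$. In the absence of weights, equidistribution holds because the Riemann--Roch theorem gives the same number of sections for each $F$. With weights, we cannot compute the sum over sections, and we compare the sums for different $F$ directly. A reduction of $F$ to a Borel subgroup gives a degeneration of $F$, parameterized by $\bbA^1$, to a torsor induced from a maximal torus. The weight is the trace function of a local system on the space of sections. We show that this local system has no vanishing cycles, except at sections whose discriminant has at least $d/4$ of its zeros at multiple points. The codimension of these sections grows linearly with $d$, which gives the power saving. Such degenerations connect any two torsors in the same set $\cY_G(c)$. The resulting comparison, Theorem \ref{thm_comparison}, holds for every representation of a split semisimple group and uses no big monodromy theorem.

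Our use of vanishing cycles follows the strategy developed by Sawin for sums over polynomials (see the survey \cite{Saw20}). The local model in \S \ref{sec_acyclic} is a simple form of a device of Drinfeld \cite{Dri02}. In order to keep $q$ fixed, we need to bound Betti numbers exponentially in $d$, although our local systems may be wildly ramified. For this we combine a method of Katz \cite{Kat01} with the Deligne--Illusie comparison of Euler characteristics \cite{Ill81}; Lemma \ref{lem_euler} is in the spirit of \cite{Vid04, SY17}. The treatment of the cusp is that of \cite{BS15a, HLN14, Tho16}.

The paper is arranged as follows. In \S \ref{sec_invariant_theory} we recall the three representations that we use. In \S \ref{sec_bundles} we connect $G$-torsors by degenerations and bound the contribution of the cusp. In \S \ref{sec_sums} we prove the comparison theorem, and in \S \ref{sec_counting} we deduce the results stated above.

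\subsection{Notation}
Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g$ over $\bbF_q$, of characteristic $p \geq 5$, with function field $K$. We write $k$ for an algebraic closure of $\bbF_q$. We fix an embedding $\overline{\bbQ}_2 \to \bbC$, and use it to define trace functions and weights. The degree $d$ of $\cL$ is always assumed to be large in terms of $X$.

If $G$ is a split semisimple group over $\bbF_q$, we fix a split maximal torus and a Borel subgroup $T \subset B \subset G$, and write $2\rho$ for the sum of the roots of $B$. We identify $\cY_G$ with the set of isomorphism classes of generically trivial $G$-torsors on $X$. We write $\nu_G$ for the measure on $\cY_G$ giving $F$ the mass $|\Aut(F)|^{-1}$. It is a constant multiple of $\tau_G$, and has finite total mass.

The constants implied by $O(\cdot)$ and $\ll$ may depend on $X$ and on the other fixed data, but never on $\cL$ or on a torsor. Constants denoted by $C$ are independent of $q$ and $X$ as well.

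\section{Elliptic curves and invariant theory}\label{sec_invariant_theory}

Let $G$ be a split semisimple group over $\bbF_q$, let $V$ be a representation of $G$, and let $\Delta \in \bbF_q[V]^G$ be homogeneous of degree $e \geq 1$. We write $V^{\mathrm{rs}}$ for the locus where $\Delta \neq 0$. We let $t \in \bbG_m$ act on $V$ by the scalar $t^a$, where $a \geq 1$ is prime to $p$. For a $G$-torsor $F$ on $X$ we put
\[ \cV_F = (F \times^G V) \otimes \cL^{\otimes a}, \qquad M = a d \dim V = \deg \cV_F. \]
Let $S_F$ be the affine space of global sections of $\cV_F$. If $v \in S_F$, then $\Delta(v)$ is a section of $\cL^{\otimes ae}$. We write $U_F \subset S_F$ for the open subscheme where $\Delta(v)$ is square-free, that is, non-zero with reduced divisor. We assume that $\Delta$ has no repeated factor over $k$. (A repeated factor would be $G$-invariant, and $U_F$ would then be empty.)

We have three examples in mind.
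\begin{enumerate}
\item[(A)] $G = \PGL_2$ and $V$ is the space of binary quartic forms, with $m = 2$, $a = 2$, $e = 6$.
\item[(B)] $G = \PGL_3$ and $V$ is the space of ternary cubic forms, with $m = 3$, $a = 1$, $e = 12$.
\item[(C)] $G = (\SO_4 \times \SO_4) / \mu_2$ and $V$ is the 16-dimensional representation of \cite[\S 3]{Tho16}, with $m = 2$, $a = 1$, $e = 24$. In this case we assume that $p > 19$.
\end{enumerate}
In (A) and (B) we have $\Delta = c_4^3 - c_6^2$, where $c_4, c_6$ are the classical invariants (see \cite{CFS10}). The set $\cX_\cL$ was defined in \S \ref{sec_intro}, and we call a Selmer element \emph{trivial} if it is zero. In (C), we let $\cX_\cL$ be the set of equations
\[ y(xy + 2 q_4) = x^3 + p_2 x^2 + p_4 x + p_6, \qquad p_i, q_i \in H^0(X, \cL^{\otimes i}), \]
with square-free discriminant, and we call a Selmer element \emph{trivial} if it lies in the subgroup generated by the two marked points. In each case the invariants define a $G \times \bbG_m$-equivariant family of elliptic curves over $V^{\mathrm{rs}}$.

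\begin{proposition}\label{prop_orbits}
In each of the cases (A), (B), (C), the following statements hold.
\begin{enumerate}
\item Let $E \in \cX_\cL$, let $n$ be prime to $p$, and let $j$ be the inclusion in $X$ of the locus of good reduction. Then $E(Kk)$ is torsion-free, and $\Sel_n(E)$ is the group of Frobenius invariants in $H^1(X_k, j_\ast E[n])$.
\item The pairs $(E, x)$ with $E \in \cX_\cL$ and $x \in \Sel_m(E)$ are in bijection with the isomorphism classes of pairs $(F, v)$ with $F \in \cY_G$ and $v \in U_F(\bbF_q)$. The latter have no non-trivial automorphisms. We write $\inv x = F$.
\item If $x$ is trivial, then $\cV_{\inv x}$ has a quotient line bundle of negative degree.
\item We have $|\cX_\cL| \asymp q^M$. For each fixed $F$, we have $|U_F(\bbF_q)| \asymp q^M$ as $d \to \infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The minimal regular model of $E$ has irreducible fibres and Hodge bundle of positive degree. The formula for the canonical height then shows that every non-zero point of $E(Kk)$ has positive height. The N\'eron model $\cE$ has connected fibres, so Lang's theorem gives $\Sel_n(E) = H^1(X, \cE[n])$, exactly as in \cite[\S 4.3]{HLN14}. Since $\cE[n] = j_\ast E[n]$, the first part follows from the Hochschild--Serre spectral sequence.

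The second part is proved in \cite[\S 4]{HLN14} in case (A), and in \cite[Theorem 5.6]{Tho16} in case (C). In case (B), the elements of $\Sel_3(E)$ correspond to the $G(K)$-orbits of everywhere locally soluble cubics with invariants $c_4, c_6$ (see \cite{BS15b}). At each place, a soluble orbit contains an integral form \cite{CFS10}. An integral form with $\ord \Delta \leq 1$ defines a regular scheme with geometrically integral special fibre. It is therefore soluble. Moreover, this scheme is the minimal regular model of its generic fibre, and $\cO(1)$ extends to it uniquely, so any equivalence between two such forms is integral. This gives the bijection. In all cases $\Aut(F, v) \subset E(K)[m] = 0$.

In cases (A) and (B) the trivial element is represented by the Weierstrass equation, for which $\cV_F$ has the direct summand $\cL^{\otimes -2}$, respectively $\cL^{\otimes -3}$. In case (C) the third part is \cite[Lemma 5.7]{Tho16}. The last part follows from the square-free sieve of \cite{Poo03}, as in \cite[\S 5.1]{HLN14} and \cite[Proposition 5.8]{Tho16}.
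\end{proof}

\section{Interlude on $G$-bundles, degenerations, and the cusp}\label{sec_bundles}

A $B$-torsor $F_B$ on $X$ induces a $T$-torsor $\cT \in X_\ast(T) \otimes \Pic(X)$, which has a degree $\lambda \in X_\ast(T)$. We put $|\lambda| = \max_\alpha |\langle \alpha, \lambda \rangle|$, where $\alpha$ runs over the simple roots. If $F = F_B \times^B G$, then $\cV_F$ has a filtration whose graded pieces are line bundles of degrees
\[ d_\chi = ad + \langle \chi, \lambda \rangle, \]
where $\chi$ runs over the weights of $V$. The lowest weights occur as quotients. We write $\cY_G^{\leq h}$ for the set of $F \in \cY_G$ which have a reduction to $B$ with $|\lambda| \leq h$.

Let $\cl(F)$ be the image of $\cT$ in the finite group $\pi_1(G) \otimes \Pic(X)$. This group injects into the flat cohomology group $H^2(X, \ker(G^{\mathrm{sc}} \to G))$, and $\cl(F)$ maps to the obstruction to lifting $F$ to $G^{\mathrm{sc}}$. Hence $\cl(F)$ depends only on $F$. We again write $\cY_G(c)$ for the fibres of $\cl$.

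We call the pair $(F_B \times^B G, \cT \times^T G)$ an \emph{elementary degeneration} of size $|\lambda|$.

\begin{lemma}\label{lem_chains}
There is a constant $\kappa \geq 1$, depending only on $G$, with the following property. Let $h$ be large in terms of $X$, and let $F, F' \in \cY_G^{\leq h}$ satisfy $\cl(F) = \cl(F')$. Then $F$ and $F'$ are joined by a chain of at most $\kappa$ elementary degenerations, taken in either direction, each of size at most $\kappa h$.
\end{lemma}
\begin{proof}
After one step at each end, we can assume that $F$ and $F'$ are induced from $T$-torsors $\cT$ and $\cT'$. Then $\cT' = \cT \cdot \prod_\alpha \alpha^\vee(\cB_\alpha)$, for line bundles $\cB_\alpha$ whose degrees are bounded by a multiple of $h$. It is therefore enough to treat the case $\cT' = \cT \cdot \alpha^\vee(\cB)$, for a single simple root $\alpha$.

Let $P_\alpha \supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let $\cT_\alpha$ be the line bundle $\alpha(\cT)$. Reductions to $B$ of $\cT \times^T P_\alpha$ correspond to line subbundles of $\cT_\alpha \oplus \cO_X$, the given reduction corresponding to $\cT_\alpha$. A subbundle isomorphic to $\cT_\alpha \otimes \cA^{-1}$ gives a reduction with $T$-torsor $\cT \cdot \alpha^\vee(\cA)^{-1}$. Such a subbundle exists if $\cA$ and $\cA \otimes \cT_\alpha^{-1}$ have sections with no common zero. This is the case when both degrees are large in terms of $X$. Indeed, every divisor class of large degree contains a prime divisor; we choose such a section of the bundle of larger degree, and a section of the other bundle which does not vanish at this prime.

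Choose $\cA$ whose degree is a suitable multiple of $h$. Applying the above to $(\cT, \cA)$ and to $(\cT', \cA \otimes \cB)$, we see that $F$ and $F'$ both degenerate to the torsor induced from $\cT \cdot \alpha^\vee(\cA)^{-1}$.
\end{proof}

\begin{lemma}\label{lem_cusp}
In each of the cases (A), (B), (C), we have $\nu_G(\cY_G - \cY_G^{\leq h}) \ll q^{-h/2}$. The number of pairs $(E, x)$ with $E \in \cX_\cL$, $x \in \Sel_m(E)$ non-trivial and $\inv x \not\in \cY_G^{\leq h}$ is $O(q^{M - h/2})$.
\end{lemma}
\begin{proof}
By reduction theory \cite{Har69}, every $F \in \cY_G$ has a reduction to $B$ with $\langle \alpha, \lambda \rangle \geq -O(1)$ for all simple roots $\alpha$. We use only such reductions. By the Riemann--Roch theorem, the sum of $|\Aut(F_B)|^{-1}$ over the $B$-torsors of degree $\lambda$ is $O(q^{-\langle 2\rho, \lambda \rangle})$. Since $\Aut(F_B) \subset \Aut(F)$ and $\sum_{|\lambda| > h} q^{-|\lambda|} \ll q^{-h/2}$, this proves the first assertion.

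We have $h^0(X, \cV_F) \leq M + \sum_\chi \max(0, -d_\chi) + \dim V$. It is therefore enough to show that
\begin{equation}\label{eqn_cusp}
\langle 2\rho, \lambda \rangle - \sum_\chi \max(0, -d_\chi) \geq |\lambda| - O(1)
\end{equation}
whenever some $v \in U_F(\bbF_q)$ gives a non-trivial Selmer element. Suppose that $d_\chi < 0$ for all $\chi$ in a set of weights which is closed under lowering. Then the corresponding co-ordinates of $v$, in a generic trivialization of $F_B$, are zero. In the rest of the proof, inequalities are understood up to $O(1)$; in this sense $d_\chi$ is increasing in $\chi$.

In case (A), a quartic whose lowest co-ordinate is zero has a rational root, so is trivial. Hence all $d_\chi \geq 0$, and (\ref{eqn_cusp}) holds.

In case (B), let $t_1, t_2$ be the values of the simple roots on $\lambda$. The degrees attached to the monomials $z^3$, $yz^2$, $xz^2$, $y^2 z$ are $d - t_1 - 2t_2$, $d - t_1 - t_2$, $d - t_2$, $d - t_1$, and every other weight lies above one of the last two. A cubic without the terms $z^3, yz^2, xz^2$ is singular, and a smooth cubic without the terms $z^3, yz^2, y^2 z$ has a rational flex, so is trivial. Hence $t_1, t_2 \leq d$. The sum in (\ref{eqn_cusp}) is then at most $t_1 + t_2 + \min(t_1, t_2)$, while $\langle 2\rho, \lambda \rangle = 2t_1 + 2t_2$.

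In case (C), the weights are the vertices $\frac12 \sum_{i=1}^4 \pm \alpha_i$ of a hypercube. Order the numbers $t_i = \langle \alpha_i, \lambda \rangle$ so that $t_1 \leq t_2 \leq t_3 \leq t_4$, and write $-y$ for the degree attached to the lowest weight. By \cite[Corollary 3.6]{Tho16}, conjugated by the longest element of the Weyl group, the co-ordinates of $v$ cannot all vanish on the lowest weight and three of its neighbours, nor on a 2-dimensional face containing the lowest weight. Hence $y \leq \min(t_3, t_1 + t_2)$. The only degrees which can be negative are $-y$, $t_1 - y$ and $t_2 - y$, and they are at least $-t_3$, $-t_2$ and $-t_1$, respectively. Since $\langle 2\rho, \lambda \rangle = \sum_i t_i$, the left-hand side of (\ref{eqn_cusp}) is at least $t_4$.
\end{proof}

\section{Sums of trace functions over sections}\label{sec_sums}

In this section, $(G, V, \Delta, a)$ are arbitrary data as at the beginning of \S \ref{sec_invariant_theory}.

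\subsection{Preliminaries}

We fix two lisse sheaves on the quotient stack $[V^{\mathrm{rs}} / G \times \bbG_m]$: a sheaf $\cG$ of finite abelian groups, of order $|\cG|$ prime to $p$, and a torsion-free $\bbZ_2$-sheaf $\cG'$. We assume that both have geometric monodromy group of order prime to $p$. We also fix an integer $r \geq 1$. The constants $C$ below depend only on $\dim V$, $a$, $e$, $r$, $|\cG|$ and $\rank \cG'$.

Let $\cU$ be the stack of pairs $(F, v)$, where $F$ is a $G$-torsor on $X$ and $v \in U_F$. The group $\bbG_m$ acts on $\cU$ through its action on $V$. The zero scheme $Z \subset X \times \cU$ of $\Delta(v)$ is finite \'etale over $\cU$, of degree $N = aed$. Let $\pi : \cC \to \cU$ be its complement. Using $v$, we pull back $\cG$ and $\cG'$ to $\cC$. They are tamely ramified along $Z$, so the sheaves $\cH = R^1 \pi_! \cG$ and $\cH' = R^1 \pi_! \cG'$ are lisse. We write $\bbQ_2[\cH]$ for the permutation sheaf on the finite sheaf of sets $\cH$, and put
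\[ \cW_r = \Big( \bbQ_2[\cH] \otimes \bigoplus_{i \geq 0} \textstyle\bigwedge^i \cH'[1/2] \Big)^{\otimes r}. \]
This is a $\bbG_m$-equivariant lisse sheaf on $\cU$, of rank $O(C^d)$.

\begin{definition}
A $\bbG_m$-equivariant lisse $\bbQ_2$-sheaf $\cW$ on $\cU$ is admissible if it is an equivariant subquotient of $\cW_r$ and is pointwise pure of weight $0$. If $w$ is its trace function and $F \in \cY_G$, we put
\[ \Sigma_w(F) = \sum_{v \in U_F(\bbF_q)} w(F, v). \]
\end{definition}

\subsection{Betti numbers}

In this subsection we work over $k$. We fix $F$ such that $U_F$ is non-empty and $\dim S_F \leq M + \dim V$.

We will use the following facts from \cite[\S 3]{DL76} and \cite{Ill81}. Let a finite group $\Gamma$ act freely on a quasi-projective variety $Y'$, with quotient $Y$, and let $\ell \neq p$ be prime. Then $t(\gamma) = \tr(\gamma \mid H^\ast_c(Y', \bbQ_\ell))$ is an integer which is independent of $\ell$. It is zero unless $\gamma$ has $p$-power order, in which case it equals the Brauer trace of $\gamma$ on $H_c^\ast(Y', \bbF_\ell)$. For every finite-dimensional $\overline{\bbF}_\ell[\Gamma]$-module $W$, we have
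\begin{equation}\label{eqn_brauer}
\chi_c(Y, W) = |\Gamma|^{-1} \sum_{\gamma} t(\gamma) \tr(\gamma \mid W).
\end{equation}
Here and below, traces in characteristic $\ell$ are Brauer traces, and traces on $H_c^\ast$ are alternating sums.

Let $c = (2^{\rank \cG'} |\cG|)^r$. If $Y \subset U_F$ is a closed subvariety, we write $Y^{\mathrm{col}} \to Y$ for the finite \'etale cover whose fibre at $v$ is the set of maps $Z_v \to \{1, \dots, c\}$.

\begin{lemma}\label{lem_euler}
We have $|\chi_c(Y, \cW_r)| \leq c^{2g} |\chi_c(Y^{\mathrm{col}})|$.
\end{lemma}
\begin{proof}
Fix $v \in U_F(k)$. Let $\cA$ run over the composition factors of $\cG$ and $\cG' / 2$, together with the constant sheaves of the same characteristics. Choose a finite quotient $\Gamma$ of $\pi_1(U_F, v)$ through which the actions on $Z_v$, $\cH_v$, $\cH'_v / 2$ and all the groups $H_c^i(\cC_v, \cA)$ factor. Let $Y' \to Y$ be the resulting $\Gamma$-torsor, and let $\gamma \in \Gamma$ satisfy $t(\gamma) \neq 0$. If $\cA$ is an $\bbF_\ell$-sheaf of rank $b$, we claim that
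\begin{equation}\label{eqn_wild}
[H^1_c(\cC_v, \cA)] - [H^2_c(\cC_v, \cA)] = b \big( [\bbF_\ell[Z_v]] + (2g - 2) [\bbF_\ell] \big)
\end{equation}
in the Grothendieck group of $\bbF_\ell[\langle \gamma \rangle]$-modules.

Let $i$ divide the order of $\gamma$, and let $\cC^i$ denote the $i$-fold fibre power of $\cC$ over $Y$. The group $\langle \gamma \rangle$ acts freely on $Y' \times_Y \cC^i$, permuting the $i$ factors cyclically. Let $\widetilde{\cC} \to \cC$ be the torsor under the monodromy group $\Gamma_0$ of $\cA$. Then $\Gamma_0^i \rtimes \langle \gamma \rangle$ acts freely on $Y' \times_Y \widetilde{\cC}^i$, and has $\langle \gamma \rangle$ as a Sylow $p$-subgroup. The representations of this group attached to $\cA^{\boxtimes i}$ and to $(\bbF_\ell^b)^{\boxtimes i}$ have the same restriction to $\langle \gamma \rangle$. Apply (\ref{eqn_brauer}) to their twists by all characters of the quotient $\langle \gamma \rangle$. We find that $\gamma$ has the same trace on $H_c^\ast(Y' \times_Y \cC^i, \cA^{\boxtimes i})$ and on $H_c^\ast(Y' \times_Y \cC^i, (\bbF_\ell^b)^{\boxtimes i})$. By the Leray spectral sequence and the K\"unneth formula, this says that
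\[ t(\gamma) \tr(\gamma^i \mid H_c^\ast(\cC_v, \cA)) = t(\gamma) \, b \tr(\gamma^i \mid H_c^\ast(\cC_v, \bbF_\ell)). \]
We can cancel $t(\gamma)$, and Galois conjugation then gives the same identity for all powers of $\gamma$. This proves (\ref{eqn_wild}).

The groups $H^2_c$ are groups of coinvariants, so their monodromy has order prime to $p$, and $p$-elements act trivially on them. Taking invariants under $\langle \gamma \rangle$ is exact. If $o(\gamma)$ denotes the number of orbits of $\gamma$ on $Z_v$, we deduce from (\ref{eqn_wild}) that
\[ |\cH_v^\gamma| = |\cG|^{o(\gamma) + 2g - 2} \, |H^2_c(\cC_v, \cG)|. \]
The $\bbZ_2$-module $\cH'_v$ is torsion-free. A cyclic permutation matrix $P$ of odd size satisfies $\det(1 + P) = 2$, so we deduce in the same way that $\gamma$ has trace
\[ 2^{(o(\gamma) + 2g - 2) \rank \cG' + \rank H^2_c(\cC_v, \cG')} \]
on the exterior algebra of $\cH'_v / 2$. Thus $\gamma$ has trace $c_0 c^{o(\gamma)}$ on the reduction modulo 2 of the natural lattice in $\cW_r$, where $0 < c_0 \leq c^{2g}$ is independent of $\gamma$. Since $c^{o(\gamma)}$ is the number of maps $Z_v \to \{1, \dots, c\}$ fixed by $\gamma$, formula (\ref{eqn_brauer}) gives $\chi_c(Y, \cW_r) = c_0 \chi_c(Y^{\mathrm{col}})$.
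\end{proof}

\begin{lemma}\label{lem_equations}
If $Y$ is the intersection of $U_F$ with an affine linear subspace of $S_F$, then $|\chi_c(Y^{\mathrm{col}})| \ll C^d$.
\end{lemma}
\begin{proof}
A subscheme of $\bbA_k^{n_1}$ defined by $n_2$ equations of degree at most $n_3$ satisfies $|\chi_c| \leq (4 n_3 + 9)^{n_1 + n_2}$, by Bombieri's bound for the total degree of its zeta function (\cite{Bom78}; see also \cite{Kat01}). We must therefore express our conditions by equations of bounded degree.

Fix $x_0 \in X(k)$ and distinct elements $\theta_1, \dots, \theta_c \in k$, and put $b = 2N + 4g$. Let $\cP$ be the rank 2 bundle of first order principal parts of $\cL^{\otimes ae}$. The 1-jet $j^1 \Delta(v) \in H^0(X, \cP)$ vanishes exactly at the multiple zeros of $\Delta(v)$. For $i \in \{0, 1\}$, consider the variety $Y_i'$ of tuples $(v, u, z, y)$, where $v$ lies in the given affine subspace,
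\[ u \in H^0(X, \cP^\vee(b x_0)), \quad z \in H^0(X, \cO_X(b x_0)), \quad y \in H^0(X, \cL^{\otimes -ae}((cb+1) x_0)), \]
and
\[ \ord_{x_0} \Delta(v) = i, \qquad u(j^1 \Delta(v)) = 1, \qquad \prod_{l=1}^c (z - \theta_l) = y \Delta(v). \]
After adding one variable to invert the leading coefficient of $\Delta(v)$ at $x_0$, we have at most $C(d + g)$ variables and equations, of degree at most $\max(c, e+1)$.

The first two conditions force $v \in Y$. Conversely, if $v \in Y$ then the possible $u$ form a torsor under $H^0(X, (\det \cP)^{-1}(b x_0))$, because the corresponding $H^1$ vanishes. The restriction of $z$ to $Z_v - \{x_0\}$ is a map to $\{\theta_1, \dots, \theta_c\}$. Every such map occurs, and the possible $z$ form a torsor under the sections of a line bundle which again has vanishing $H^1$. Finally, $y$ is determined by $v$ and $z$. Thus $Y'_i$ is a bundle of affine spaces over the variety of pairs consisting of a point $v \in Y$ with $\ord_{x_0} \Delta(v) = i$ and a map $Z_v - \{x_0\} \to \{1, \dots, c\}$. It follows that $\chi_c(Y^{\mathrm{col}}) = \chi_c(Y'_0) + c \chi_c(Y'_1)$, and the lemma is proved.
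\end{proof}

\begin{proposition}\label{prop_betti}
If $\cW$ is admissible, then $\sum_i \dim H^i_c(U_F, \cW) \ll C^d$.
\end{proposition}
\begin{proof}
The sections of $\cL^{\otimes ae}$ which are not square-free form a hypersurface, so $U_F$ is smooth and affine. Let $\emptyset = Y_{-1} \subset Y_0 \subset Y_1 \subset \dots \subset U_F$ be obtained by successive general hyperplane sections, with $\dim Y_i = i$. Let $\cK$ be the dual of a composition factor of $\cW_r|_{U_F}$. By the affine weak Lefschetz theorem \cite[Corollary 3.4.1]{Kat93}, the map $H^l(Y_i, \cK) \to H^l(Y_{i-1}, \cK)$ is bijective for $l < i - 1$ and injective for $l = i-1$. Together with Artin vanishing, this gives
\[ \dim H^i(U_F, \cK) \leq \dim H^i(Y_i, \cK) \leq (-1)^i \big( \chi(Y_i, \cK) - \chi(Y_{i-1}, \cK) \big). \]
Sum over $i$ and over all composition factors, and use Poincar\'e duality. The sum in the proposition is then at most $2 \sum_i |\chi_c(Y_i, \cW_r)|$, and we conclude by Lemma \ref{lem_euler} and Lemma \ref{lem_equations}.
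\end{proof}

\subsection{Local acyclicity}\label{sec_acyclic}

Let $(F_1, F_0)$ be the elementary degeneration attached to a $B$-torsor $F_B$, and suppose that $d_\chi \geq d/2$ for all weights $\chi$ of $V$. Choose a strictly dominant cocharacter $\mu$ of $T$. Conjugation by $\mu(s)$ extends to a family of endomorphisms of $B$, parameterized by $s \in \bbA^1$, which at $s = 0$ is the projection to $T$. Pushing out $F_B$, we obtain a family of $G$-torsors $F_s$. It has two properties that we will use:
\begin{itemize}
\item Over $\bbG_m \subset \bbA^1$, it is isomorphic to the constant family $F_1$.
\item Its restriction to any affine open subset of $X_k$ is isomorphic to the constant family $F_0$, because $F_B$ reduces to $T$ there.
\end{itemize}
The spaces $S_{F_s}$ form a vector bundle $S \to \bbA^1$, and the $U_{F_s}$ form an open subscheme $U \subset S$. If $\cW$ is admissible, we write $\cW_!$ for the extension by zero to $S$ of its pullback to $U$.

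For the rest of this subsection we work over $k$. Since $d$ is large, we have
\begin{equation}\label{eqn_vanishing}
H^1(X, \cV_{F_0}(-D)) = 0 \quad \text{whenever } \deg D \leq d/4 + 2.
\end{equation}
We call $v \in S_{F_0}(k)$ \emph{good} if $\Delta(v) \neq 0$ and the sum of the multiplicities of the multiple zeros of $\Delta(v)$ is less than $d/4$.

\begin{lemma}\label{lem_codimension}
The points of $S_{F_0}$ which are not good lie in a closed cone of codimension at least $d / (8e)$.
\end{lemma}
\begin{proof}
For $b \geq 2$, let $\beta_b$ be the codimension of the locus $\Delta = 0$ in $V(k[t] / (t^b))$. Since $\Delta$ is reduced, we have $\beta_b \geq \beta_2 \geq 2$. We also have $\beta_b \geq b/e$. Indeed, we can choose co-ordinates so that $\Delta$ is monic of degree $e$ in one of them, say $z$. Fix the others and lift them to $k[[t]]$. A solution $z$ satisfies $\ord(z - z_0) \geq b/e$ for one of the $e$ roots $z_0$ of $\Delta$, so the solutions lie in at most $e$ classes modulo $t^{\lceil b/e \rceil}$. It follows that $\beta_b - 1 \geq b / (2e)$.

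If $v$ is not good, then $\Delta(v)$ vanishes on a divisor $D = \sum b_x x$ with all $b_x \geq 2$ and $d/4 \leq \deg D \leq d/4 + 2$. By (\ref{eqn_vanishing}), this is a condition of codimension $\sum_x \beta_{b_x}$ when $D$ is fixed. Allowing the points $x$ to move, we obtain codimension at least $\sum_x (\beta_{b_x} - 1) \geq d / (8e)$.
\end{proof}

We record a standard consequence of the local acyclicity of smooth morphisms.

\begin{lemma}\label{lem_pullback}
Let $\psi : A \to A'$ be the strict localization at a closed point of a smooth morphism between smooth $k$-varieties. Let $\sigma$ be a section of $\psi$, let $A'' \subset A'$ be a dense open subscheme, and let $\cA$ be a finite locally constant sheaf on $\psi^{-1}(A'')$. If $\cA$ is constant on the geometric generic fibre of $\psi$, then $\cA \cong \psi^\ast \sigma^\ast \cA$. This hypothesis holds if the monodromy group of $\cA$ has order prime to $p$.
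\end{lemma}
\begin{proof}
By \cite[XV, Th\'eor\`eme 2.1]{SGA4}, the geometric generic fibre is connected and has no non-trivial connected Galois cover of degree prime to $p$. This proves the last assertion, and shows that $\cA$ and $\psi^\ast \sigma^\ast \cA$ are isomorphic on the generic fibre. The isomorphism extends because $\psi^{-1}(A'')$ is normal.
\end{proof}

\begin{proposition}\label{prop_acyclic}
Let $\cW$ be admissible. The vanishing cycles of $\cW_!$ with respect to $S \to \bbA^1$ are zero at every good point $v_0 \in S_{F_0}(k)$.
\end{proposition}
\begin{proof}
We first construct a local model for the pair $(S, U)$. Write $\dv \Delta(v_0) = D_0 + D_0'$, where $D_0'$ is the sum of the simple zeros. Choose an affine open neighbourhood $X^0 \subset X$ of $D_0$, and identify $F_s$ with $F_0$ over $X^0$. Define
\begin{align*}
\widetilde{S} &= \{ (s, v, D) \mid (s, v) \in S, \ D \in \Sym^{\deg D_0} X^0, \ \Delta(v)|_D = 0 \}, \\
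J &= \{ (D, u) \mid D \in \Sym^{\deg D_0} X^0, \ u \in H^0(D, \cV_{F_0}|_D), \ \Delta(u) = 0 \}.
\end{align*}
The map $\widetilde{S} \to S$ is \'etale at $(0, v_0, D_0)$, because addition of divisors is \'etale at a pair of disjoint divisors. The map
\[ \widetilde{S} \to \bbA^1 \times J, \qquad (s, v, D) \mapsto (s, (D, v|_D)), \]
is a base change of the restriction map $v \mapsto v|_D$ between two vector bundles over $\bbA^1 \times \Sym^{\deg D_0} X^0$. By (\ref{eqn_vanishing}), it is smooth at $(0, v_0, D_0)$. In particular, $J$ is smooth at the image of this point.

Let $O$ be the strict localization of $S$ at $(0, v_0)$, let $O_J$ be the strict localization of $J$, and let $h : O \to O_J$ be the induced map. Choose a section $\sigma$ of $h$. Over $O$, the divisor $Z$ of $\Delta(v)$ is the disjoint union of the divisor $D$, which is pulled back from $O_J$, and a divisor $D'$ which is \'etale over $O$. Hence the inverse image of $U$ in $O$ is $h^{-1}(O_J^\circ)$, where $O_J^\circ$ is the locus where $D$ is \'etale. Let $\overline{\eta}$ be a geometric generic point of $O_J$, and let $O_{\overline{\eta}}$ be the fibre of $h$ above it.

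Let $\cA$ be $\cG$ or $\cG' / 2^i$. We claim that $R^1 \pi_! \cA$ is constant on $O_{\overline{\eta}}$. The sheaf $\cA$ is defined on all of $(X \times O) - Z$; let $\cA_!$ be its extension by zero to $X \times O$. It suffices to show that the map
\begin{equation}\label{eqn_restriction}
\sigma^\ast : R\Gamma(X \times O_{\overline{\eta}}, \cA_!) \to R\Gamma(X \times \overline{\eta}, \sigma^\ast \cA_!)
\end{equation}
is an isomorphism, for then every element of the stalk of $R^1 \pi_! \cA$ at $\sigma(\overline{\eta})$ extends to a section over $O_{\overline{\eta}}$. Push forward the two sheaves to $X \times O$ and $X \times O_J$. By proper base change, both sides of (\ref{eqn_restriction}) can then be computed on the closed fibre $X$. So it is enough to show, for every geometric point $y$ of $X$, that
\begin{equation}\label{eqn_local_restriction}
\sigma^\ast : R\Gamma(A \times_{O_J} \overline{\eta}, \cA_!) \to R\Gamma(A' \times_{O_J} \overline{\eta}, \sigma^\ast \cA_!)
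\end{equation}
is an isomorphism, where $A$ and $A'$ are the strict localizations at $y$ of $X \times O$ and $X \times O_J$.

There is an $O_J$-morphism $\psi : A \to A'$, which is the strict localization of a smooth morphism, such that $\psi \sigma = 1$ and $Z \cap A = \psi^{-1}(\sigma^{-1} Z)$. If $y$ does not lie on $D_0'$, we take $\psi = 1 \times h$. If $y$ lies on $D_0'$, choose a local parameter $t$ at $y$. Then $Z$ has a local equation $t = t_0$, with $t_0$ a function on $O$, and we define $\psi$ by $\psi^\ast(t - \sigma^\ast t_0) = t - t_0$. In both cases $\cA_! \cong \psi^\ast \sigma^\ast \cA_!$ on $A$. This is clear if $y \not\in Z$, and otherwise it follows from Lemma \ref{lem_pullback}, since the monodromy of $\cA$ has order prime to $p$. Smooth base change, applied to the morphism $A' \times_{O_J} \overline{\eta} \to A'$, now shows that $\psi^\ast$ is an isomorphism inverse to (\ref{eqn_local_restriction}). This proves the claim.

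It follows that $\cW_r$, and therefore $\cW$, is constant on $O_{\overline{\eta}}$. Let $\overline{\cW}$ be the reduction modulo 2 of a lattice in $\cW|_U$. By Lemma \ref{lem_pullback}, the restriction of $\overline{\cW}_!$ to $O$ is the pullback of a constructible sheaf on $O_J$, which descends to an \'etale neighbourhood in $J$. Every constructible sheaf is universally locally acyclic over a field \cite[Corollaire 2.16]{Del77}, and $\widetilde{S} \to \bbA^1 \times J$ is smooth at our point. Hence $\overline{\cW}_!$ has no vanishing cycles at $v_0$. By Nakayama's lemma, the same is true of $\cW_!$.
\end{proof}

\subsection{Changing the torsor}

\begin{theorem}\label{thm_comparison}
There is a constant $\epsilon > 0$, depending only on the root datum of $G$ and the weights of $V$, with the following property. Let $w$ be the trace function of an admissible sheaf $\cW$, and let $F, F' \in \cY_G^{\leq \epsilon d}$ satisfy $\cl(F) = \cl(F')$. Then
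\[ \Sigma_w(F) - \Sigma_w(F') \ll C^d q^{M - d / (16 e)}, \]
uniformly in $\cW$.
\end{theorem}
\begin{proof}
Choose $\epsilon$ so that $|\lambda| \leq \kappa \epsilon d$ implies $d_\chi \geq d/2$ for all $\chi$. By Lemma \ref{lem_chains}, we can assume that $(F, F') = (F_1, F_0)$ is as in \S \ref{sec_acyclic}. We write $U_s = U_{F_s}$, and take all cohomology over $k$.

The connected group $\bbG_m$ acts trivially on $H_c^\ast(U_s, \cW)$, and its subgroup $\mu_a$ acts trivially on $U_s$. Replacing $\cW$ by its direct summand of $\mu_a$-invariants therefore does not change the cohomology. We can then assume that $\cW_!$ descends to the projective bundle $\bbP(S) \to \bbA^1$, whose relative dimension we denote by $n_0 = M + O(1)$. Let $\bbP(U_s)$ be the image of $U_s$.

The family is proper, and is constant over $\bbG_m$. We thus have a Frobenius-equivariant specialization map
\begin{equation}\label{eqn_specialization}
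R\Gamma_c(\bbP(U_0), \cW) \to R\Gamma_c(\bbP(U_1), \cW),
\end{equation}
whose cone is the cohomology of the complex $\Phi$ of vanishing cycles on $\bbP(S_{F_0})$. Nearby cycles are right exact for the perverse $t$-structure \cite[4.4.2]{BBD}, so the $i$-th cohomology sheaf of $\Phi$ is supported in dimension at most $n_0 - i$. By Lemma \ref{lem_codimension} and Proposition \ref{prop_acyclic}, it is also supported in dimension at most $n_0 - \beta$, where $\beta = d / (8e)$. Its cohomology therefore vanishes in degrees greater than $(n_0 - i) + (n_0 - \beta)$. Hence $\Phi$ has no hypercohomology in degrees greater than $2 n_0 - \beta$, and (\ref{eqn_specialization}) is an isomorphism in degrees greater than $2 n_0 - \beta + 1$.

In the Grothendieck group of Frobenius modules, we have
\[ [H_c^\ast(U_s, \cW)] = ([\bbQ_2(-1)] - [\bbQ_2]) \cdot [H^\ast_c(\bbP(U_s), \cW)]. \]
By Deligne's theorem \cite[3.3.1]{Del80}, every eigenvalue which does not cancel in $[H_c^\ast(U_1, \cW)] - [H_c^\ast(U_0, \cW)]$ has absolute value at most $q^{n_0 + (3 - \beta)/2}$. By Proposition \ref{prop_betti}, there are $O(C^d)$ such eigenvalues. The theorem now follows from the Grothendieck--Lefschetz trace formula.
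\end{proof}

\section{Counting Selmer elements}\label{sec_counting}

We now suppose that we are in one of the cases (A), (B), (C). We fix $n, r \geq 1$ such that $p \nmid |\SL_2(\bbZ / n \bbZ)|$; in particular, $p \nmid n$.

\subsection{Arithmetic weights}

We apply \S \ref{sec_sums} with $\cG = E[n]$ and $\cG' = T_2 E$, where $E$ is the family of elliptic curves over $V^{\mathrm{rs}}$. The geometric monodromy groups lie in $\SL_2(\bbZ / n \bbZ)$ and $\SL_2(\bbZ_2)$, so have order prime to $p$. Using Proposition \ref{prop_orbits}, we regard an arithmetic weight as a function of $(F, v)$.

\begin{lemma}\label{lem_weights}
Up to sign, every arithmetic weight of type $(n, r)$ is the trace function of an admissible sheaf.
\end{lemma}
\begin{proof}
Let $\overline{\cH}$ be the image of $R^1 \pi_! \cG \to R^1 \pi_\ast \cG$. By tameness, all three sheaves are lisse and compatible with base change, and $\overline{\cH}$ has stalks $H^1(X_k, j_\ast E[n])$. The sheaf of homomorphisms $H \to \overline{\cH}$ is a subsheaf of $\overline{\cH}^r$, which is a quotient of $\cH^r$. Its permutation sheaf is therefore a subquotient of $\bbQ_2[\cH]^{\otimes r}$. It has finite monodromy, and by Proposition \ref{prop_orbits} its trace function counts homomorphisms $H \to \Sel_n(E)$.

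Injectivity is an open and closed condition. So is the condition that a given element of $H$ maps to $x$. Indeed, $x$ is the class of the pullback by $v$ of an equivariant $E[m]$-torsor over $V^{\mathrm{rs}}$: the roots of the quartic in case (A), the flexes of the cubic in case (B), and the set of elements of $G$ carrying the Kostant section to $v$ in case (C). It thus comes from a section of $R^1 \pi_\ast \cG$. This deals with all variants of the factor $N_H$.

The image of $R^1 \pi_! \cG'[1/2] \to R^1 \pi_\ast \cG'[1/2]$ is a quotient of $\cH'[1/2]$ with stalks $H^1(X_k, j_\ast V_2 E)$, and is pure of weight 0 \cite[3.2.3]{Del80}. Its $i$-th exterior power has trace function $(-1)^i \lambda_i(E)$. Taking tensor products gives the lemma.
\end{proof}

\subsection{The main theorem}

We write $\Sel_m(E)^{\mathrm{nt}}$ for the set of non-trivial elements of $\Sel_m(E)$. In cases (A) and (B), the following result contains Theorem \ref{thm_intro_1} and Theorem \ref{thm_intro_2}.

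\begin{theorem}\label{thm_main}
There are constants $\delta > 0$ and $q_0(n, r)$ such that the following statements hold for $q \geq q_0(n, r)$, in each of the cases (A), (B), (C).
\begin{enumerate}
\item Let $w$ be an arithmetic weight of type $(n, r)$, and let $f : \cY_G \to [-1, 1]$ have integral zero on each set $\cY_G(c)$. Then
\[ \sum_{E \in \cX_\cL} \ \sum_{x \in \Sel_m(E)^{\mathrm{nt}}} w(E, x) f(\inv x) \ll q^{-\delta d} \, |\cX_\cL|. \]
\item Fix a class $c$. Choose a pair $(E, x)$ with $E \in \cX_\cL$, $x \in \Sel_m(E)^{\mathrm{nt}}$ and $\cl(\inv x) = c$, with probability proportional to $|\Sel_n(E)|^r$. Then the distribution of $\inv x$ is within $O(q^{-\delta d})$, in total variation, of the probability measure on $\cY_G(c)$ proportional to $\tau_G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\epsilon$ be as in Theorem \ref{thm_comparison}, and put $h = \epsilon d$. If $F \in \cY_G^{\leq h}$, then $\cV_F$ is filtered by line bundles of positive degree, so has no quotient of negative degree. By Proposition \ref{prop_orbits}, every $v \in U_F(\bbF_q)$ then gives a non-trivial Selmer element, and $\Aut(F)$ acts freely on $U_F(\bbF_q)$. We have $w \ll C^d$ by Lemma \ref{lem_weights}. Lemma \ref{lem_cusp} therefore shows that the sum in the first part equals
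\[ \int_{\cY_G^{\leq h}} f(F) \Sigma_w(F) \, d\nu_G + O(C^d q^{M - h/2}). \]
Fix a torsor $F_c \in \cY_G(c)$ for each of the finitely many classes $c$. These lie in $\cY_G^{\leq h}$ once $d$ is large. By Theorem \ref{thm_comparison}, the integral equals
\[ \sum_c \Sigma_w(F_c) \int_{\cY_G(c) \cap \cY_G^{\leq h}} f \, d\nu_G + O(C^d q^{M - d/(16e)}). \]
We have $\Sigma_w(F_c) \ll C^d q^M$. Since $f$ has integral zero on $\cY_G(c)$, Lemma \ref{lem_cusp} shows that each of the remaining integrals is $O(q^{-h/2})$. Choose $\delta$ so that $2\delta \leq \min(\epsilon/2, 1/(16e))$ in all three cases. The whole sum is then $O(C^d q^{M - 2\delta d})$, where $C$ depends only on $n$ and $r$. Since $|\cX_\cL| \asymp q^M$, the first part holds with $q_0 = C^{1/\delta}$.

For the second part, let $f$ be a function on $\cY_G(c)$ with values in $[0, 1]$. Subtract its mean value, extend it by zero to $\cY_G$, and apply the first part with $w = |\Sel_n(E)|^r$. It remains to divide by the total weight of the pairs $(E, x)$ under consideration. Since $w \geq 1$, this total is at least $|U_{F_c}(\bbF_q)| / |\Aut(F_c)| \gg |\cX_\cL|$, by Proposition \ref{prop_orbits}.
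\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_intro_sha}]
Let $E \in \cX_\cL$ satisfy $L(E, 1) \neq 0$. By the theorems of Tate and Milne \cite{Tat66, Mil75}, $E$ has rank 0, the group $\TS(E)$ is finite, and the Birch and Swinnerton-Dyer formula holds. The torsion subgroup and the component groups of $E$ are trivial, so $\Sel_m(E) = \TS(E)[m]$ and $|\TS(E)| = q^{d + g - 1} L(E, 1)$. The sum in the corollary therefore equals
\[ q^{g-1} \sum_{i=0}^{12 d + 4g - 4} \ \sum_{E \in \cX_\cL} \ \sum_{x \in \Sel_m(E) - \{0\}} \lambda_i(E) f(\inv x), \]
the curves with $L(E, 1) = 0$ contributing zero in total. We conclude by applying Theorem \ref{thm_main} to each of the weights $\lambda_i$.
\end{proof}

\end{document}
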